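\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of Kostov's theorem on the Deligne-Simpson problem
for zero index of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{defi}[tm]{Definition}
\newtheorem{nota}[tm]{Notation}
\newtheorem{rem}[tm]{Remark}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\begin{document}
\maketitle

\begin{abstract}
The {\em Deligne-Simpson problem} asks {\em from which conjugacy classes of
$n\times n$-matrices one can pick an irreducible tuple with sum $0$, or with
product $I$.} Kostov proved that if the dimensions of the classes add up to
$2n^2$ and a divisibility condition holds, then there is not even such a tuple
with trivial centralizer.

We give a short proof of his theorem. It treats sums and products, and any
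number of matrices, at once. We multiply the factors $xI-X_j$, where $X_j$ are
the matrices of the tuple, and apply to the product a count of constants,
Liouville's theorem and duality on a curve of genus at most one.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper deals with the following question, known as the
{\em Deligne-Simpson problem (DSP)}:

{\em Given $N$ conjugacy classes in $gl(n,\C)$ (resp. in $GL(n,\C)$), can one
pick from them matrices $X_1,\ldots ,X_N$ with no common proper invariant
subspace and such that}
\begin{equation}\label{DSP}
X_1+\ldots +X_N=0~,\qquad {\rm resp.}\qquad X_1\ldots X_N=I~?
\end{equation}
We speak of the {\em additive} and of the {\em multiplicative} case, and
``resp.'' always separates them in this order. In the first case the matrices
are the residues of a Fuchsian system on $\C P^1$, in the second one they
generate a monodromy group. We make no use of these interpretations.

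Suppose that the dimensions of the classes add up to $2n^2$. Suppose also that
for some $l\geq 2$ the $j$-th class contains the direct sum of $l$ copies of a
matrix $X_j'$, where $\sum {\rm tr}\,X_j'=0$, resp. $\prod \det X_j'=1$. Then
every solution of (\ref{DSP}) in these classes commutes with a non-scalar
matrix. This is Theorem~\ref{main} below, and it contains the main result of
Kostov's paper \cite{Ko}.

The proof uses no earlier result on the DSP. It involves no reduction of the
size of the matrices, no classification of the possible multiplicities, no
differential equations and no quivers. Its most advanced ingredient is Serre
duality on a curve.

\section{Definitions and known facts}

\subsection{The quantities $m_i$, $d$ and $\kappa$}

\begin{defi}
{\em The DSP is {\em weakly solvable} for given classes if (\ref{DSP}) has a
solution in these classes whose centralizer is {\em trivial}, i.e. consists of
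scalar matrices.}
\end{defi}

By Schur's lemma an irreducible tuple has trivial centralizer.

\begin{nota}
{\em Let ${\cal I}$ be the set of triples $i=(j,\sigma ,k)$, $k\geq 1$, such
that the matrices of the $j$-th class have a Jordan block with eigenvalue
$\sigma$ and of size $\geq k$. Let $m_i$ be the number of such blocks, and put
$s_i=\sigma$. Let $d$ be the greatest common divisor of all the $m_i$.}
\end{nota}

For diagonalizable classes the $s_i$ are just the eigenvalues and the $m_i$
are their multiplicities. In general $d$ is also the greatest common divisor
of the numbers of Jordan blocks of a given class with given eigenvalue and
size, which is its definition in \cite{Ko}.

For fixed $j$ the numbers $m_i$ add up to $n$, and their squares add up to the
dimension of the centralizer of $X_j$. So if $d_j$ is the dimension of the
$j$-th class, then the {\em index of rigidity} $\kappa =2n^2-\sum d_j$ equals
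\begin{equation}\label{kappa}
\kappa =\sum _{i\in {\cal I}}m_i^2-(N-2)n^2~.
\end{equation}

\subsection{Relations between the eigenvalues; the quantities $\xi$ and $l$}

\begin{defi}
{\em A {\em relation} is a vector $\nu \in \Z ^{\cal I}$ such that
$\sum \nu _is_i=0$, resp. $\prod s_i^{\nu _i}=1$.}
\end{defi}

We always assume that $m=(m_i)$ is a relation. Otherwise (\ref{DSP}) has no
solution, as one sees by taking traces, resp. determinants. In the
multiplicative case $\xi =\prod s_i^{m_i/d}$ is then a $d$-th root of unity.
Put
\[ l=d~,\qquad {\rm resp.}\qquad l=d/({\rm order~of~}\xi )~.\]
In both cases $\mu =m/l$ is a relation.

\begin{defi}
{\em The eigenvalues are {\em very general} if every relation is an integer
multiple of $\mu$.}
\end{defi}

For very general eigenvalues the numbers $s_i$ are pairwise distinct, since
an equality $s_i=s_{i'}$ is a relation with entries of both signs. Hence the
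classes are diagonalizable and no two of them share an eigenvalue. The notion
of {\em relatively generic} eigenvalues used in \cite{Ko} is weaker. It
restricts only the relations which involve equally many eigenvalues of each
matrix.

\subsection{Kostov's theorem and its known proofs\label{known}}

A {\em continuous deformation} of the classes (\cite{Ko}, Definition 25) moves
the point $s=(s_i)$ along a path on which $m$ remains a relation. Each class
either keeps its Jordan structure or becomes diagonalizable with
multiplicities $m_i$. Thus the numbers $m_i$ do not change. For diagonalizable
classes our $d$ and $\xi$ are the quantities denoted by $q$ and $\xi$ in
\cite{Ko}.

\begin{tm}\label{kostov}
{\rm (\cite{Ko}, Theorem 29.)} The DSP is not weakly solvable for classes with
the following three properties:

1) their Jordan normal forms satisfy the criterion of solvability for generic
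eigenvalues, see \cite{Ko}, Theorem 10;

2) a continuous deformation takes them to diagonalizable classes with
relatively generic eigenvalues, for which $d>1$ and, in the multiplicative
case, $\xi$ is a non-primitive $d$-th root of unity;

3) $\kappa =0$.
\end{tm}

Property 1) will play no role below, so we do not recall the criterion.

The proof in \cite{Ko} uses Fuchsian systems with an apparent singularity to
reduce the problem to four series of multiplicities, which are then excluded
one by one. The non-existence of irreducible tuples also follows from the
complete solution of the DSP. In the additive case this solution is due to
Crawley-Boevey \cite{CB1}, \cite{CB2} and relies on representations of
quivers; see also \cite{CH1}. In the multiplicative case there are three
proofs of the relevant implication.

Crawley-Boevey and Hubery \cite{CH2} bring the present case back to the
additive theorem. They use reflection functors, the Riemann-Hilbert
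correspondence and the classification of sheaves on tubular weighted
projective lines. The argument of Hennecart \cite{He} is brief, but it rests
on the additive theorem, on the existence theorem of \cite{CB3} and on
Davison's local description of the moduli of objects in 2-Calabi-Yau
categories. Shu \cite{Sh} uses nonabelian Hodge theory and takes the
diagonalizable case of Theorem~\ref{kostov} as an input.

\section{The basic result}

\subsection{The case of very general eigenvalues}

\begin{tm}\label{diag}
If $\kappa =0$, the eigenvalues are very general and the DSP is weakly
solvable, then $l=1$.
\end{tm}

The proof is given in Section~\ref{proof}.

\medskip
{\bf Plan of the proof:} Up to scalar functions, the product
$(xI-X_1)\ldots (xI-X_N)$ is a matrix polynomial $B(x)$ of degree $\leq N-2$.
A count of constants yields two polynomials $G_0(x,z)$, $G_1(x,z)$ of degree
$\leq n/l$ in $z$ such that $G_1(x,B)G_0(x,B)^{-1}$ has no pole on $\C P^1$.
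This matrix is constant, hence scalar, and so $B$ satisfies an equation of
degree $n/l$. The tuple therefore defines a sheaf of rank $l$ on a curve. The
curve has genus $\leq 1$, and the sheaf has no cohomology and only scalar
endomorphisms. This is possible only for $l=1$.

\begin{rem}
{\em The closest earlier work is that of Rains \cite{Ra}, which continues
\cite{EOR}. He translates the multiplicative DSP for three or four matrices
into a problem about sheaves on rational surfaces, and Kostov's four series
lead there to elliptic surfaces. Our $G_0$ and $G_1$ play the role of the
elliptic (Halphen) pencil of such a surface. The passage from a matrix
polynomial to a sheaf on a curve is a form of the spectral construction, see
\cite{BNR}. The recovery of linear factors with disjoint spectra from their
product is classical, see for instance \cite{Od} and \cite{Bo}.
Lemmas~\ref{deform} and \ref{atiyah} are known as well; we credit them where
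they are stated and include their proofs. To our knowledge, what is new is the
use of the above product for the DSP, together with the direct derivation of
the equation for $B$.}
\end{rem}

\subsection{Deformation of a tuple with trivial centralizer}

The next lemma is a version of Kostov's ``basic technical tool'', see
\cite{Ko}, Subsections 3.2 and 3.3.

\begin{lm}\label{deform}
If the DSP is weakly solvable for some classes, then it is weakly solvable for
classes with very general eigenvalues and with the same numbers $m_i$ and $l$.
\end{lm}

{\bf Proof:} $1^0$. Let $(X_j)$ be a solution with trivial centralizer, and
fix a Jordan basis for each $X_j$. For $t\in \C ^{\cal I}$ define $X_j(t)$ as
follows: in every Jordan block of $X_j$ with eigenvalue $\sigma$, replace the
$k$-th diagonal entry from the end by $t_{(j,\sigma ,k)}$. Then $X_j(s)=X_j$.
If the $t_i$ are pairwise distinct, then each block is triangular with
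distinct diagonal entries. So $X_j(t)$ is diagonalizable, with eigenvalues
$t_i$ of multiplicities $m_i$.

$2^0$. Let $\Sigma$ be the set of all $t$ with $\sum (m_i/d)t_i=0$, resp.
$\prod t_i^{m_i/d}=\xi$. It contains $s$. The vector $m/d$ is primitive, so it
is the first vector of a basis of $\Z ^{\cal I}$. In the corresponding linear,
resp. monomial, coordinates $\Sigma$ becomes
$\{ 0\} \times \C ^{|{\cal I}|-1}$, resp.
$\{ \xi \} \times (\C ^*)^{|{\cal I}|-1}$. Hence $\Sigma$ is a connected
manifold, and only the integer multiples of $\mu$ are relations at all of its
points. Any other vector is a relation on a closed nowhere dense subset. By
Baire's theorem the very general points are dense in $\Sigma$.

$3^0$. For $t\in \Sigma$ consider the map $\Phi _t$ which sends
$(T_j)\in GL(n,\C )^N$ to
\[ \sum _jT_jX_j(t)T_j^{-1}\in sl(n,\C )~,\qquad {\rm resp.}\qquad
\prod _jT_jX_j(t)T_j^{-1}\in SL(n,\C )~.\]
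Put $S_j=X_1\ldots X_j$ and $S_0=I$. The differential of $\Phi _s$ at
$(I,\ldots ,I)$ sends $(Y_j)$ to
\[ \sum _j[Y_j,X_j]~,\qquad {\rm resp.}\qquad
\sum _j(S_{j-1}Y_jS_{j-1}^{-1}-S_jY_jS_j^{-1})~.\]
Let $Z$ be orthogonal to its image for the trace form. Then $[X_j,Z]=0$, resp.
$S_{j-1}^{-1}ZS_{j-1}=S_j^{-1}ZS_j$, for all $j$. In both cases $Z$ commutes
with all the $X_j$, so it is scalar. Thus the differential maps onto
$sl(n,\C )$.

By the implicit function theorem, for $t\in \Sigma$ close to $s$ there are
$T_j$ close to $I$ such that the matrices $T_jX_j(t)T_j^{-1}$ satisfy
(\ref{DSP}). Their centralizer is still trivial, this being an open condition.
Now take $t$ very general.\hfill $\Box$

\subsection{The case of arbitrary conjugacy classes}

\begin{tm}\label{main}
If $\kappa =0$ and $l>1$, then the DSP is not weakly solvable.
\end{tm}

{\bf Proof:} By (\ref{kappa}), Lemma~\ref{deform} preserves $\kappa$ as well
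as $l$. So the claim follows from Theorem~\ref{diag}.\hfill $\Box$

\medskip
{\bf Proof of Theorem~\ref{kostov}:} A continuous deformation preserves $d$.
It also preserves $\xi$, which varies continuously among the $d$-th roots of
unity. So property 2) implies that $l>1$ for the initial classes, and
Theorem~\ref{main} applies.\hfill $\Box$

\section{Proof of Theorem \protect\ref{diag}\label{proof}}

\subsection{The proof itself}

The four lemmas stated in this subsection are proved in the subsequent ones.

Let $(X_j)$ be a solution with trivial centralizer. Put $r=n/l$ and $w=N-2$.
Dividing $\sum m_i=Nn$ by $l$ and (\ref{kappa}) by $l^2$, we get
\begin{equation}\label{sums}
\sum \mu _i=Nr=(w+2)r~,\qquad \sum \mu _i^2=wr^2~.
\end{equation}
In particular $w\geq 1$.

\medskip
$1^0$. {\em The matrix polynomials $L$ and $B$.} Put
\[ L(x)=(xI-X_1)\ldots (xI-X_N)~.\]
The matrices $X_j$ are diagonalizable and their spectra are disjoint. This has
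two consequences.

\begin{itemize}
\item[(a)] {\em One has $\det L=\prod (x-s_i)^{m_i}$, and the pole of $L^{-1}$
at each $s_i$ is simple.}

Indeed, only one of the factors $(xI-X_j)^{-1}$ has a pole at $s_i$, and this
pole is simple.

\item[(b)] {\em A constant matrix $Z$ which commutes with $L(x)$ is scalar.}

Indeed, for an eigenvalue $\sigma$ of $X_N$ the kernel of $L(\sigma )$ is the
corresponding eigenspace of $X_N$. The matrix $Z$ preserves these kernels, so
it commutes with $X_N$. Cancelling the last factor of $L$ and repeating the
argument, we find that $Z$ commutes with all the $X_j$.
\end{itemize}

Equation (\ref{DSP}) says that $L$ has no term in $x^{N-1}$, resp. that
$L(0)=(-1)^NI$. Hence $L=uI+vB$, where $B(x)$ is a matrix polynomial of degree
$\leq w$ and
\[ (u,v)=(x^N,\,1)~,\qquad {\rm resp.}\qquad (u,v)=(x^N+(-1)^N,\,x)~.\]
In both cases $v(s_i)\neq 0$ for all $i$.

\begin{nota}
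{\em Let ${\cal P}_k$ be the linear span of the monomials $x^az^b$ with
$a+wb\leq wk$. Put $P(x,z)=\det (zI-B(x))\in {\cal P}_n$.}
\end{nota}

A polynomial $G\in {\cal P}_k$ has degree $\leq k$ in $z$, and its coefficient
of $z^k$ is a constant. The matrix polynomial $G(x,B)$ has degree $\leq wk$.

\begin{lm}\label{factors}
Every irreducible factor of $P$ in $\C (x)[z]$ has degree $\geq r$.
\end{lm}

\begin{lm}\label{pencil}
There is a subspace $\Pi \subset {\cal P}_r$ of dimension $\geq 2$ such that
for all $G\in \Pi$ and all $i$ the matrix $G(x,B)L^{-\mu _i}$ has no pole at
$s_i$.
\end{lm}

$2^0$. {\em The matrix algebra $K=\C (x)[B]$ is a field of degree $r$ over
$\C (x)$.}

Call a non-zero $G\in {\cal P}_r$ {\em degenerate} if $\det G(x,B)\equiv 0$.
Such a $G$ vanishes at an eigenvalue of $B$, so it is divisible in $\C (x)[z]$
by a monic irreducible factor $Q$ of $P$. By Lemma~\ref{factors}, $Q$ has
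degree $r$ and $G$ is a constant multiple of $Q$. Thus the degenerate
polynomials are irreducible of degree $r$, and they lie on finitely many lines
in ${\cal P}_r$.

We can therefore choose linearly independent $G_0,G_1\in \Pi$ with $G_0$ not
degenerate. Put $R_0=G_0(x,B)$ and $R_1=G_1(x,B)$. The non-zero polynomial
$\det R_0$ has degree $\leq wrn$. By (a) and Lemma~\ref{pencil} it vanishes at
$s_i$ to order $\geq \mu _im_i$. But $\sum \mu _im_i=lwr^2=wrn$ by
(\ref{sums}). So all these inequalities are equalities, and $\det R_0$ has no
other zero. In other words, $R_0$ is invertible on $\C$ outside the points
$s_i$, the matrix $R_0L^{-\mu _i}$ is invertible at $s_i$, and $x^{-wr}R_0$ is
invertible at $\infty$. It follows that
\[ R_1R_0^{-1}=(R_1L^{-\mu _i})(R_0L^{-\mu _i})^{-1}
=(x^{-wr}R_1)(x^{-wr}R_0)^{-1}\]
has no pole on $\C P^1$. Hence it is constant. It commutes with $L$, so by (b)
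it equals $cI$ with $c\in \C$. The non-zero polynomial $G_1-cG_0$ annihilates
$B$. Being degenerate, it is irreducible of degree $r$, which proves the
claim.

\medskip
$3^0$. {\em The curve $\Gamma$ and the sheaf ${\cal F}$.}

For a non-empty Zariski open set $U\subset \C P^1$ let ${\cal A}(U)$ be the
ring of the matrices from $K$ which have no pole in $U$. This defines a
coherent subsheaf ${\cal A}$ of the sheaf of all regular matrix functions. It
is a sheaf of commutative integral domains, and it is locally free of rank
$r$, with generic fibre $K$. So $\Gamma ={\bf Spec}\,{\cal A}$ is an integral
projective curve, finite over $\C P^1$, with function field $K$. Coherent
sheaves on $\Gamma$ are the same thing as coherent ${\cal A}$-modules on
$\C P^1$, and they have the same cohomology (\cite{Ha}, Exercises II.5.17 and
III.4.1).

The matrices from ${\cal A}$ act on $\cO _{\C P^1}(-1)^{\oplus n}$. Let
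${\cal F}$ be the corresponding sheaf on $\Gamma$. It is torsion-free of rank
$\dim _K\C (x)^n=n/r=l$, and $H^0({\cal F})=H^1({\cal F})=0$. An endomorphism
of ${\cal F}$ is a constant matrix which commutes with $K$. Since $L\in K$, it
is scalar by (b).

\begin{lm}\label{genus}
The arithmetic genus $g=\dim H^1(\cO _{\Gamma })$ of $\Gamma$ is at most $1$.
\end{lm}

\begin{lm}\label{atiyah}
Let ${\cal F}$ be a torsion-free coherent sheaf of rank $l\geq 2$ on an
integral projective curve of arithmetic genus $g\leq 1$. If
$H^0({\cal F})=H^1({\cal F})=0$, then ${\cal F}$ has a non-scalar
endomorphism.
\end{lm}

For a smooth elliptic curve Lemma~\ref{atiyah} is part of Atiyah's
classification \cite{At}. For singular curves, and for the use of the
evaluation map in its proof, see \cite{FMW} and \cite{BK}.

The last two lemmas show that $l=1$.\hfill $\Box$

\subsection{Proof of Lemmas \protect\ref{factors} and \protect\ref{pencil}}

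$1^0$. Call a polynomial $h=h_0+h_1x+\ldots +h_{Nk}x^{Nk}$ of degree $\leq Nk$
{\em $k$-balanced} if
\[ h_{Nk-1}=0~,\qquad {\rm resp.}\qquad h_0=(-1)^{Nk}h_{Nk}~.\]
This is a linear condition. For $h$ monic of degree $Nk$ it means that the
roots of $h$ have sum $0$, resp. product $1$. For $G\in {\cal P}_k$ put
\[ \hat{G}(x)=(-v)^k\,G(x,-u/v)~.\]

{\em Then $\hat{G}$ is a $k$-balanced polynomial, and its coefficient of
$x^{Nk}$ is the coefficient of $z^k$ in $G$.}

It is enough to check this for monomials. For $G=z^k$ one has $\hat{G}=u^k$.
For $G=x^az^b$ with $b<k$ and $a\leq w(k-b)$ one has
$\hat{G}=\pm x^au^bv^{k-b}$. In the additive case this has degree
$\leq Nk-2$. In the multiplicative case it has degree $\leq Nk-1$ and vanishes
at $0$.

\medskip
$2^0$. {\em Proof of Lemma~\ref{factors}.} Let $P=QQ'$, where $Q$ and $Q'$ are
monic in $z$, of degrees $k\geq 1$ and $n-k$. By Gauss's lemma they belong to
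$\C [x,z]$. Give $x$ the weight $1$ and $z$ the weight $w$. The weighted
degrees of $Q$ and $Q'$ are at least $wk$ and $w(n-k)$, and their sum is $wn$.
Hence $Q\in {\cal P}_k$ and $Q'\in {\cal P}_{n-k}$. Moreover,
\[ \hat{Q}\,\hat{Q'}=\hat{P}=\det (uI+vB)=\prod (x-s_i)^{m_i}~.\]
By $1^0$ the polynomial $\hat{Q}$ is monic of degree $Nk$ and $k$-balanced. So
$\hat{Q}=\prod (x-s_i)^{\nu _i}$, where $\nu$ is a relation. The eigenvalues
being very general, $\nu$ is a positive integer multiple of $\mu$. Thus
$Nk=\sum \nu _i\geq \sum \mu _i=Nr$.\hfill $\Box$

\medskip
$3^0$. {\em Proof of Lemma~\ref{pencil}.} Expand $G\in {\cal P}_r$ in powers
of $u+vz$:
\[ G=\sum _{b=0}^rf_b(x)(u+vz)^b~,\qquad {\rm so~that}\qquad
G(x,B)=\sum _{b=0}^rf_bL^b~.\]
The coefficients $f_b\in \C [x,1/v]$ depend linearly on $G$ and have no pole
at the points $s_i$. One has $f_0=\hat{G}/(-v)^r$. Define $\Pi$ by the
conditions
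\begin{equation}\label{conditions}
\ord _{s_i}f_b\geq \mu _i-b\qquad (i\in {\cal I},~0\leq b<\mu _i)~.
\end{equation}
By (a), they ensure that no term $f_bL^{b-\mu _i}$ has a pole at $s_i$.

Conditions (\ref{conditions}) require certain Taylor coefficients to vanish.
By (\ref{sums}), the number of these linear equations is
\[ \sum _i\frac{\mu _i(\mu _i+1)}{2}=\frac{wr(r+1)}{2}+r~,\]
whereas
\[ \dim {\cal P}_r=\sum _{b=0}^r(w(r-b)+1)=\frac{wr(r+1)}{2}+r+1~.\]
So it suffices to show that one of the equations follows from the others.

Fix $e\in {\cal I}$ and omit the equation for the Taylor coefficient of order
$\mu _e-1$ of $f_0$ at $s_e$. Put $D=\prod (x-s_i)^{\mu _i}$ and
$D_e=D/(x-s_e)$. The remaining equations imply that $D_e$ divides $\hat{G}$.
As $\deg \hat{G}\leq Nr=\deg D$, we get $\hat{G}=cD+c'D_e$ with
$c,c'\in \C$. Now $\hat{G}$ is $r$-balanced by $1^0$, and $D$ is $r$-balanced
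because $\mu$ is a relation. But $D_e$ is not $r$-balanced: its degree is
exactly $Nr-1$, and in the multiplicative case $D_e(0)\neq 0$. Hence $c'=0$
and the omitted equation holds.\hfill $\Box$

\subsection{Proof of Lemma \protect\ref{genus}}

$1^0$. The Riemann-Roch theorem on $\C P^1$ gives
$1-g=\chi ({\cal A})=\deg {\cal A}+r$. So we must show that
$\deg {\cal A}\geq -r$. We count the zeros and poles of
\[ \theta =I\wedge B\wedge \ldots \wedge B^{r-1}\in \Lambda ^r_{\C (x)}K~,\]
which is a non-zero rational section of the line bundle $\Lambda ^r{\cal A}$.
It has no pole in $\C$. Since $x^{-w}B$ is a section of ${\cal A}$ near
$\infty$, one has $\ord _{\infty }\theta \geq -wr(r-1)/2$.

$2^0$. Let $\Delta \in \C (x)$ be the determinant of the multiplication by $L$
in $K$. As $\C (x)^n\cong K^l$, one has $\Delta ^l=\det L$, and so
$\ord _{s_i}\Delta =\mu _i$. From $L=uI+vB$ we get
\[ v^{r(r-1)/2}\,\theta =I\wedge L\wedge \ldots \wedge L^{r-1}
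=\Delta ^{\mu _i}\,L^{-\mu _i}\wedge L^{1-\mu _i}\wedge \ldots \wedge
L^{r-1-\mu _i}~.\]
By (a), for $k\geq 0$ both $L^k$ and $(x-s_i)^kL^{-k}$ are sections of
${\cal A}$ near $s_i$. Hence
\[ \ord _{s_i}\theta \geq \mu _i^2-(1+2+\ldots +\mu _i)
=\frac{\mu _i(\mu _i-1)}{2}~.\]
Adding up and using (\ref{sums}), we obtain
\[ \deg {\cal A}\geq \frac{wr^2-(w+2)r}{2}-\frac{wr(r-1)}{2}=-r~.
\qquad \Box \]

\subsection{Proof of Lemma \protect\ref{atiyah}}

$1^0$. Let $\cO$ be the structure sheaf of the curve and let $o$ be a smooth
point. The sheaf ${\cal G}={\cal F}(o)$ has the same endomorphisms as
${\cal F}$. The exact sequence
$0\to {\cal F}\to {\cal G}\to {\cal G}|_o\to 0$ shows that $H^1({\cal G})=0$
and that $W=H^0({\cal G})$ maps isomorphically onto the $l$-dimensional fibre
${\cal G}|_o$. So the evaluation map $W\otimes \cO \to {\cal G}$ is an
isomorphism near $o$. The curve being integral, we get an exact sequence
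\begin{equation}\label{ev}
0\to W\otimes \cO \to {\cal G}\to {\cal T}\to 0
\end{equation}
in which ${\cal T}$ has finite support. Its connecting map
$\partial :H^0({\cal T})\to W\otimes H^1(\cO )$ is an isomorphism, because
$H^0(W\otimes \cO )=H^0({\cal G})$ and $H^1({\cal G})=0$.

If $g=0$, then ${\cal T}=0$ and ${\cal G}\cong \cO ^{\oplus l}$, which proves
the lemma. From now on $g=1$, so that ${\cal T}$ has length $l$.

\medskip
$2^0$. We use Serre duality in the following form (\cite{Ha}, III.7). On an
integral projective curve there is a torsion-free sheaf $\omega$ of rank one
such that $\Ext ^k({\cal E},\omega )\cong H^{1-k}({\cal E})^*$ for $k=0,1$,
functorially in the coherent sheaf ${\cal E}$. For ${\cal E}=\cO$ this gives
$\dim H^0(\omega )=\dim H^1(\omega )=1$. A non-zero section embeds $\cO$ in
$\omega$, with cokernel of length $\chi (\omega )-\chi (\cO )=0$. Hence
$\omega \cong \cO$, and the pairing
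\[ \Ext ^1({\cal T},\cO )\times H^0({\cal T})\to H^1(\cO )\cong \C \]
is perfect. So an extension of ${\cal T}$ by $W\otimes \cO$ is determined up
to equivalence by its connecting map.

\medskip
$3^0$. Let $y$ be a point of the support of ${\cal T}$ and let $\C _y$ be the
skyscraper sheaf of length one at $y$. Compose a surjection
${\cal T}\to \C _y$ with an injection $\C _y\to {\cal T}$. The resulting
endomorphism $\varphi$ of ${\cal T}$ has an image of length $1<l$, so it is
not scalar.

Identify $W\otimes H^1(\cO )$ with $W$ and put
$\psi =\partial \circ H^0(\varphi )\circ \partial ^{-1}\in {\rm End}\,W$. The
push-out of (\ref{ev}) along $\psi$ has connecting map $\psi \circ \partial$.
The pull-back of (\ref{ev}) along $\varphi$ has connecting map
$\partial \circ H^0(\varphi )$. These maps are equal, so the two extensions
are equivalent by $2^0$. This means that some endomorphism of ${\cal G}$
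induces $\psi$ on $W\otimes \cO$ and $\varphi$ on ${\cal T}$. It is not
scalar, because $\varphi$ is not.\hfill $\Box$

\end{document}
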